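\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\TAR}{\mathrm{TAR}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\FLAT}{\mathrm{FLAT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\KL}{\mathrm{KL}}

\title{Approximately Optimal Automated Market Makers:\\ Many Goods, Adverse Selection, and One Entry Fee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A market maker that trades many goods with a better-informed trader can put a different price on every bundle of purchases and sales. Curry, Fan and Parkes (2024) asked how much of this freedom is useful, and solved the case of two uniform goods. We answer the question up to constant factors, for any number of goods and any strength of adverse selection. It is enough to use a \emph{tariff}: a separate automated market maker for each good, behind one entry fee. For independent log-concave values, every mechanism is matched by a tariff that realizes a universal constant fraction of its gains from trade and concedes no more information rent. Equivalently, the best tariff earns at least the optimal profit of the market whose gains from trade are smaller by a constant factor. For nearly uniform values, tariffs earn a constant fraction of the optimal profit in the same market, and we determine that profit up to a constant. The advantage over separate market making, at most 11.4\% for two uniform goods, reaches order $\sqrt d$ for $d$ goods. We also give a constant-factor guarantee for arbitrarily correlated Gaussian values and a logarithmic one for arbitrary independent values, for which we show that no constant is possible.
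\end{abstract}

\section{Introduction}

A market maker earns money from traders who have their own reasons to trade, and loses money to traders who know more than it does. With one good, it balances the two by choosing a bid-ask spread~\cite{MMR}. With many goods it can also offer discounts on bundles, take one good in payment for another, and quote a continuum of fractional trades.

Curry, Fan and Parkes~\cite{CFP} asked how much of this larger space a profit-maximizing market maker wants to use. They found the optimal mechanism for two uniform goods. Their experiments with other distributions, and with three goods, produced a variety of complicated menus. This leaves open what a market maker with a thousand goods should do, and how much it loses by doing something simple.

Without adverse selection there is a well-known answer: the better of separate pricing and bundling earns a constant fraction of the optimum~\cite{BILW,MS}. That answer fails here, by a factor of nearly $\sqrt d$ for $d$ uniform goods (Section~\ref{sec:discussion}). The difficulty is that profit is now a difference of two quantities, the gains from trade and the trader's information rent. Individual trades can lose money, and a profitable market maker may have to refuse all but an exponentially small fraction of traders.

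We show that a simple design nevertheless suffices. The market maker posts a price curve for each good, as a single-good automated market maker (AMM) does, and charges one fee for access to all of the curves. We call this a \emph{tariff}.

\paragraph{Our methodological contributions}
We bound the performance of an arbitrary mechanism by using a different dual certificate at each level of the trader's utility. We construct tariffs by treating the price curves as an exponential tilt of the type distribution, and averaging over the fee with an exponential weight. This gives a dichotomy at each utility level: either some tariff is profitable at that scale, or a certificate for that level exists. The argument applies however rare trade is.

\paragraph{Our theoretical contributions}
The following results hold for every number of goods.
\begin{enumerate}
\item For independent log-concave values, monotone belief updating and an initial belief that is not in a far tail, tariffs approximate the whole trade-off between gains from trade and rent within a universal constant (Theorem~\ref{thm:main}). In particular, under any budget for losses to informed traders, they earn a constant fraction of the optimal revenue from noise traders (Corollary~\ref{cor:frontier}). This covers every example studied in~\cite{CFP}.
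\item For nearly uniform values and linear updating, bid-ask spreads with one fee earn a constant fraction of the optimal profit, for which we give a formula (Theorem~\ref{thm:uniform}).
\item For Gaussian values with any covariance, and any convex limits on trades, a flat fee with a cap on portfolio variance has the guarantee of Theorem~\ref{thm:main} (Theorem~\ref{thm:gauss}).
\item For arbitrary independent values, the guarantee holds with a logarithmic factor and a small additive error (Theorem~\ref{thm:general}).
\end{enumerate}
Stated in terms of profit, Theorem~\ref{thm:main} compares tariffs with the optimum of a less favorable market, in the spirit of Bulow and Klemperer~\cite{BK}. Theorem~\ref{thm:limits} shows that this is unavoidable, and that log-concavity cannot simply be dropped. We do not find exactly optimal mechanisms. We have not optimized constants, and the one in Theorem~\ref{thm:main} is very large.

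\subsection{Related Work}

\subsubsection{The multiple-good monopolist problem}
Duality for this problem was developed in~\cite{DDT,GK} and adapted to market making in~\cite{CFP}. Basford and Condorelli~\cite{BC} recently proved that the Straight-Jacket Auction of~\cite{GK} is optimal for any number of uniform goods. That result has no adverse selection.

\subsubsection{Simple versus optimal mechanisms}
Following Hart and Nisan~\cite{HN}, Babaioff, Immorlica, Lucier and Weinberg~\cite{BILW} proved the constant-factor theorem mentioned above. See~\cite{CDW} for a proof by duality and~\cite{GH} for recent bounds. Entry fees are a standard tool in this literature~\cite{Armstrong,CM}. The closest result to ours is that of Ma and Simchi-Levi~\cite{MS}, who allow fixed production costs. In all of these works, the seller's cost does not depend on the buyer's private information.

\subsubsection{Adverse selection and market making}
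Monopolist market making in one good was studied by Glosten~\cite{Glosten} and, in the model used here, by Milionis, Moallemi and Roughgarden~\cite{MMR}. The idea that baskets of securities dilute private information is due to Subrahmanyam~\cite{Sub} and Gorton and Pennacchi~\cite{GP}. Durvasula and Roughgarden~\cite{DR} bound the efficiency of simple mechanisms for one good under adverse selection. We know of no earlier guarantee, against the optimal mechanism, for many goods and arbitrarily strong adverse selection.

\section{Our model}

\subsection{Mechanism Design Objectives}
We use the model of~\cite{CFP}, translated so that the market maker's initial belief is $0$. The trader's type $x\in\R^d$ has a density, and $\E\|x\|_1<\infty$. Except in Section~\ref{sec:gauss}, its coordinates are independent, with densities $f_i$.

On learning $x_i$, the market maker values good $i$ at $\pi_i(x_i)$. Moving one unit to the trader therefore creates surplus
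\[ g_i(x_i)=x_i-\pi_i(x_i). \]
We assume only that $g_i$ is nondecreasing, $g_i(0)=0$ and $\E|g_i|<\infty$. \emph{Linear updating} is the case $g_i=\lambda_ix_i$ with $0<\lambda_i\le1$. Smaller $\lambda_i$ means stronger adverse selection.

\subsection{Classes of mechanisms}
The market maker trades at most one unit of each good. A strategyproof, individually rational mechanism is identified with the trader's utility function, whose gradient is the allocation~\cite{Rochet,CFP}:
\[ \mathcal U=\{u:\R^d\to[0,\infty)\mid u\text{ convex},\ \|\nabla u\|_\infty\le1,\ u(0)=0\}. \]
Its profit is $G(u)-R(u)$, where the \emph{gains from trade} and the \emph{rent} are
\[ G(u)=\E[g\cdot\nabla u],\qquad R(u)=\E u. \]
Let $\OPT(g)$ be the supremum of profit over $\mathcal U$. A \emph{tariff} is a mechanism
\[ v(x)=\Big(\sum_i\phi_i(x_i)-F\Big)^+, \]
where $F\ge0$ and each $\phi_i$ is convex, nonnegative and $1$-Lipschitz with $\phi_i(0)=0$. The trader who pays $F$ may buy any quantity $a_i$ of good $i$ at the conjugate price $\phi_i^*(a_i)$. The curve is a \emph{bid-ask spread} if $\phi_i'$ takes values in $\{-1,0,1\}$. Let $\TAR(g)$ be the supremum of profit over tariffs, and $\SEP(g)$ the supremum when $F=0$. We omit the argument $g$ when it is clear.

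We write $\bar u_i(x_i)=\E[u\mid x_i]$. By independence this function is convex and $1$-Lipschitz, and $G(u)=\sum_i\E[g_i\bar u_i']$. Derivatives of convex functions are taken from the right.

\section{Establishing a Layered Duality}

Call an integrable vector field $\xi$ and an integrable function $T$ a \emph{dual pair} if $\E[\xi\cdot\nabla w]=\E[Tw]$ for every bounded Lipschitz $w$. If each $\xi_i$ depends only on $x_i$, and $\xi_if_i$ is Lipschitz with compact support, integration by parts gives the pair with $T=-\sum_i(\xi_if_i)'/f_i$. This is a sum of independent variables of mean zero.

The usual weak duality~\cite{GK,DDT} needs a pair for which $T$ is bounded above everywhere by a constant. A sum of independent variables rarely has this property. The next lemma asks only for tail bounds, which must be stronger at higher utility levels. Letting a certificate depend on the value of the unknown function is the idea of calibrations in the calculus of variations~\cite{ABD}.

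\begin{lemma}\label{lem:dual}
Let $\gamma$ be an integrable vector field, let $\rho>0$, and let $0=\ell_0<\ell_1<\cdots$ tend to infinity. For $m\ge0$ let $(\xi^m,T_m)$ be a dual pair, and put $W_m=\|\gamma-\xi^m\|_1$. Then every $u\in\mathcal U$ satisfies
\[ \E[\gamma\cdot\nabla u]\le 2\rho R(u)+\E\sup_m(W_m-\rho\ell_m)^++\sum_m\ell_{m+1}\E(T_m-\rho)^+. \]
\end{lemma}
\begin{proof}
Let $u^{[m]}=\min\{(u-\ell_m)^+,\ell_{m+1}-\ell_m\}$ and $A_m=\{\ell_m<u<\ell_{m+1}\}$. The gradient of a Lipschitz function vanishes almost everywhere on each level set. So, almost everywhere, $\nabla u^{[m]}=\I_{A_m}\nabla u$ and these gradients sum to $\nabla u$. For each $m$,
\[ \E[\gamma\cdot\nabla u^{[m]}]\le\E[W_m\I_{A_m}]+\E[T_mu^{[m]}]. \]
On $A_m$ we have $W_m\le\rho u+(W_m-\rho\ell_m)^+$. Everywhere, $T_mu^{[m]}\le\rho u^{[m]}+\ell_{m+1}(T_m-\rho)^+$. Now sum over $m$, using that the sets $A_m$ are disjoint and $\sum_mu^{[m]}=u$.
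\end{proof}

\section{Warmup: nearly uniform values}

Suppose that $x_i$ lies in an interval of length $\sigma_i$ containing $0$, on which $1/A\le\sigma_if_i\le A$. Suppose also that updating is linear. Define
\[ J(z)=\sum_i\lambda_i\sigma_i\min\Big\{1,\sqrt{\lambda_iz/\sigma_i}\Big\}. \]
The ratio $J(z)/z$ decreases strictly from $\infty$ to $0$, so there is a unique $D>0$ with $J(D)=D$.

\begin{theorem}\label{thm:uniform}
Let $V=D+\sum_i\sigma_i\lambda_i^2$. Then $\OPT=O(V)$, and a tariff whose curves are bid-ask spreads earns $\Omega(V)$. The constants depend only on $A$.
\end{theorem}

\subsection{Constructing the tariff}
Reflect coordinates so that the right endpoint of each interval is at least $\sigma_i/2$. Post an ask at distance $t_i\sigma_i$ below this endpoint, where $t_i\le1/4$, and a bid that is never accepted. The value exceeds the ask with probability between $t_i/A$ and $At_i$. When it does, $g_i\ge\lambda_i\sigma_i/4$ and $\phi_i\le t_i\sigma_i$.

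With $t_i=\lambda_i/8$ and no fee, the profit is at least $\sum_i\sigma_i\lambda_i^2/(64A)$.

Alternatively, let $\epsilon=1/(1024A^3)$ and $t_i=\epsilon\min\{1,\sqrt{\lambda_iD/\sigma_i}\}$. Then $\sum_i\lambda_i\sigma_it_i=\epsilon D$ and $t_i^2\sigma_i\le\epsilon^2\lambda_iD$. Put $S=\sum_i\phi_i$ and $\varsigma=\sqrt{A\epsilon^3}\,D$. We have
\[ \operatorname{Var}S\le A\sum_it_i^3\sigma_i^2\le\varsigma^2,\qquad \E\phi_i\le At_i^2\sigma_i\le\varsigma. \]
Charge $F=(\E S-3\varsigma)^+$. By Chebyshev's inequality, $S-\phi_i\ge F$ with probability at least $3/4$, independently of $x_i$. So the gains are at least $3\epsilon D/(16A)$. The rent is at most $4\varsigma=\epsilon D/(8A)$. The better of the two tariffs therefore earns $\Omega(V)$.

\subsection{Constructing the dual certificate}
Fix $u\in\mathcal U$. Now reflect coordinates so that each $\bar u_i$ is largest at the right endpoint of its interval. Let $y_i\in[0,1]$ be the relative position of $x_i$ in the interval. By convexity, the Lebesgue average of $\bar u_i$ is at most the midpoint of its minimum and maximum. Hence
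\[ \int|\bar u_i'|\le2(\max\bar u_i-\min\bar u_i)\le4(\max\bar u_i-\operatorname{avg}\bar u_i)=4\int y_i\bar u_i'\,dx_i. \]
Since $|g_i|f_i\le A\lambda_i$, we get $G(u)\le4A\,\E[\gamma\cdot\nabla u]$ with $\gamma_i=\lambda_iy_i/f_i$. We apply Lemma~\ref{lem:dual} with $\rho=1/(8A)$, and must show that its last two terms are $O(V)$.

Let $\ell_m=16^mV$ for $m\ge1$. For $m\geq 0$ put
\[ \omega=2^{m+1},\qquad M=40A^2,\qquad \tau_i=\sqrt{\lambda_iV/\sigma_i},\qquad t_i=M\max\{\lambda_i,\omega\tau_i\}. \]
Let $\xi_i^m=\gamma_i\min\{1,(1-y_i)/t_i\}$ if $t_i<1$, and $\xi_i^m=0$ otherwise.

\paragraph{The term with $T_m$}
If $t_i<1$, the $i$th summand of $T_m$ has absolute value at most $A\lambda_i/t_i\le b:=A/M$, and variance at most $2A\lambda_i^2/t_i$. Since $\lambda_i^2/\tau_i=\lambda_i\sigma_i\tau_i/V$ and $J(V)\le V$, the total variance is at most $2b/\omega$. Taking $a=(\ln\omega)/b$ gives
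\[ \E e^{aT_m}\le\exp\big(e^{ab}\operatorname{Var}(T_m)/b^2\big)\le e^{2/b}. \]
As $e^{-a\rho}=\omega^{-5}$, we get $\E(T_m-\rho)^+=O(\omega^{-5})$. Since $\ell_{m+1}=\omega^4V$, these terms sum to $O(V)$.

\paragraph{The term with $W_m$}
We have $W_m\le W^\circ+W_m'$, where
\[ W^\circ=A\sum_i\lambda_i\sigma_i\I\{y_i>1-M\lambda_i\},\qquad W_m'=A\sum_{i:\lambda_i\le\omega\tau_i}\lambda_i\sigma_i\I\{y_i>1-M\omega\tau_i\}. \]
The first does not depend on $m$ and has mean $O(V)$. The second has mean $O(\omega J(V))=O(\omega V)$. Its summands are independent and at most $A\omega^2V$, so its second moment is $O(\omega^3V^2)$. Thus $\E W_0'=O(V)$, and for $m\ge1$,
\[ \E(W_m'-\rho\ell_m)^+\le\E[(W_m')^2]/(4\rho\ell_m)=O(2^{-m}V). \]
Summing over $m$ proves Theorem~\ref{thm:uniform}. \qed

\subsection{Discussion of economic properties}\label{sec:discussion}
Take $d$ goods uniform on $[-\frac12,\frac12]$, with a common $\lambda$. The theorem, applied to all goods and then to each good alone, gives
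\[ \OPT=\Theta\big(d\lambda^2+\min\{d^2\lambda^3,d\lambda\}\big),\qquad \SEP=\Theta(d\lambda^2). \]
There are three regimes. For $\lambda\le1/d$, separate market making is within a constant of optimal. For $1/d\le\lambda\le1/\sqrt d$, profit grows quadratically in the number of goods. For $\lambda\ge1/\sqrt d$, the market maker captures a constant fraction of all available surplus. The largest value of $\OPT/\SEP$ is $\Theta(\sqrt d)$. For $d=2$, the optimal menu of~\cite{CFP} is itself a tariff, with fee $\sqrt2\lambda/(4\lambda+2)$.

The spreads are needed as well as the fee. A fee alone gives $v=(\|x\|_1-F)^+$, the analogue of the bundling mechanism of~\cite{MS}. Put $y_i=2|x_i|$ and $T=\sum_i(2y_i-1)$. Integration by parts and Hoeffding's inequality give
\[ \frac d{24}\big(\Pr[v>0]-e^{-\Omega(d)}\big)\le\frac12\E\Big[\I\{v>0\}\sum_iy_i(1-y_i)\Big]=\E[vT]\le3\sqrt{d\ln d}\,R(v)+O(d^{-2}). \]
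Also $G(v)\le\lambda d\Pr[v>0]/2$. So at $\lambda=1/(36\sqrt{d\ln d})$ a fee alone earns $O(d^{-2})$. The better of separate pricing and bundling then loses a factor $\Omega(\sqrt{d/\ln d})$.

\section{Approximately optimal mechanisms for log-concave values}

Call good $i$ \emph{balanced} if each of $\Pr[x_i>0]$ and $\Pr[x_i<0]$ is either $0$ or at least $1/4$. This holds if the initial belief is the median or an endpoint of the support. For a log-concave density it also holds at the mean, since each side of the mean has probability at least $1/e$~\cite{Grunbaum}.

\begin{theorem}[Main theorem]\label{thm:main}
There is a universal constant $C$ such that, for any number of independent balanced goods with log-concave densities, and any $g$,
\[ G(u)\le C\big(R(u)+\TAR(g)\big)\quad\text{for all }u\in\mathcal U. \]
That is, $\TAR(g)\ge\OPT(g/C)$.
\end{theorem}

By reflection it suffices to bound $G^+(u)=\sum_i\E[g_i\bar u_i'\I\{x_i>0\}]$. We ignore goods with $\Pr[x_i>0]=0$, and drop the index $i$ when discussing one good.

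\subsection{Partitioning the type space}
Let $q(z)=\Pr[x>z]$, and let $r=f/q$ be the hazard rate. Put $q_n=2^{-n}q(0)$. For $n\ge1$ define $p_n$ by $q(p_n)=q_n$, and put $r_n=r(p_n)$. \emph{Cell $n$} is $(p_n,p_{n+1}]$. It has probability $q_n/2$, and we denote its length by $\Delta_n$.

Both $q$ and $1-q$ are log-concave~\cite{BB}, so $r$ is nondecreasing and $f/(1-q)$ is nonincreasing. Since $q_n\le1/2$, the second fact gives $f\le\frac32f(p_n)$ on cell $n$. The integral of $r$ over a cell is $\ln2$. Hence, on cell $n$,
\begin{equation}\label{eq:cells}
r_n\le r\le3r_n,\qquad f\ge r_nq_n/2,\qquad \tfrac13\ln2\le r_n\Delta_n\le\ln2 .
\end{equation}

Put $\kappa_n=\min\{1,g(p_n)r_n\}$, which is nondecreasing in $n$. Let $\eta_n$ be the symmetric triangular probability density on cell $n$, and define
\[ \xi_n=\frac{q_n\kappa_n\eta_n}{r_nf},\qquad h_n=-\frac{(\xi_nf)'}f . \]
Both vanish outside the cell, and $\E h_n=0$. By \eqref{eq:cells},
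\begin{equation}\label{eq:bounds}
0\le\xi_n\le18\kappa_n/r_n,\qquad |h_n|\le150\kappa_n .
\end{equation}

\begin{lemma}\label{lem:reduce}
Given $u$, let $\mathcal N_i=\{n\ge1:\bar u_i'(p_{in})>0\}$ and $\gamma_i=\sum_{n\in\mathcal N_i}\xi_{in}$. Then $\gamma$ is integrable and $G^+(u)\le2\SEP+\E[\gamma\cdot\nabla u]$.
\end{lemma}
\begin{proof}
We have $\E\gamma_i\le\sum_nq_ng(p_n)\le2\E|g|$. The intervals $(0,p_1],(p_1,p_2],\dots$ have probabilities $q_1,q_2,\dots$. Since $g$ and $\bar u'$ are nondecreasing and $\bar u'\le1$,
\[ \E[g\bar u'\I\{x>0\}]\le\sum_{n\in\mathcal N}q_ng(p_n)\bar u'(p_n)\le\sum_{n\in\mathcal N}\frac{q_n\kappa_n}{r_n}\bar u'(p_n)+\sum_{n\geq1}q_n\Big(g(p_n)-\frac1{r_n}\Big)^+. \]
The first sum is at most $\E[\gamma_i\bar u']$. The virtual surplus $g-1/r$ is nondecreasing, so the second sum is at most $2\E[(g-1/r)^+\I\{x>p_1\}]$. An ask $p\ge p_1$ earns $\E[(g-1/r)\I\{x>p\}]$, as in~\cite{Myerson,MMR}. So the second sum is at most twice the profit of the best ask.
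\end{proof}

\subsection{Constructing the curves}
Fix $\theta\ge1$ and $s>0$. Informally, we aim at a tariff that earns about $s$ from a fraction $e^{-O(\theta)}$ of the traders. For each good define
\[ t_n=\min\Big\{1,\ \theta\kappa_n,\ \frac1{sr_n}\Big\},\qquad \beta_n=\theta\kappa_nt_n,\qquad L=\ln\Big(1+\sum_{n\ge1}q_n(e^{\beta_n/2}-1)\Big). \]
Note that $t_n^2\le\beta_n\le\theta$. The number $L$ will be the good's contribution to the logarithmic moment generating function of the certificate. The next lemma shows that a good with large $L$ has a useful curve. We write $\KL(\psi)$ for the relative entropy of the density $e^\psi f/\E e^\psi$ with respect to $f$.

\begin{lemma}\label{lem:curve}
Let $C_0=336$. For each good there are a number $b\in[0,1]$ and a convex nondecreasing function $\psi$, vanishing on $(-\infty,0]$, such that:
\begin{enumerate}
\item[(a)] $\psi'\le C_0\theta/s$ and $\E e^\psi\le2$;
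\item[(b)] $\E\big[g\psi'\min\{e^\psi,e^{C_0\theta}\}\big]\ge2b$;
\item[(c)] $\KL(\psi)\le C_0\theta b$;
\item[(d)] $L\le C_0\theta b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We give two constructions that satisfy (a)--(c), and show that one of them satisfies (d).

\emph{A small tilt in every cell.} Let $\psi=0$ up to $p_1$ and $\psi'=t_nr_n/4$ on cell $n$. Extend $\psi$ with the limiting slope beyond the support. The sequence $t_nr_n=\min\{r_n,\theta\kappa_nr_n,1/s\}$ is nondecreasing, so $\psi$ is convex with slope at most $1/s$.

Put $w=e^\psi-1$. Since $\psi'\le r/4$, we have $e^\psi\le q^{-1/4}$, so $\E w^2<\infty$. The identity $\E w^2=\int2ww'q=2\E[ww'/r]$ gives Hardy's inequality $\|w\|_2\le2\|w'/r\|_2$. As $w'=(1+w)\psi'$, this yields $\|w\|_2\le2\|\psi'/r\|_2+\frac12\|w\|_2$. Therefore
\[ \E w^2\le16\,\E(\psi'/r)^2\le\tfrac12\sum_nq_nt_n^2\le\tfrac12 . \]
This proves (a). Relative entropy is at most the $\chi^2$ divergence, so $\KL(\psi)\le\E w^2\le\frac12\sum_nq_n\beta_n$. Also $\E[g\psi']\ge\frac18\sum_nq_n\kappa_nt_n$. So (b) and (c) hold with
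\[ b^{(1)}=\frac1{16\theta}\sum_nq_n\beta_n . \]
If all $\beta_n\le1$, then $L\le\sum_nq_n\beta_n$ and (d) holds too.

\emph{A large tilt toward one cell.} Otherwise let $n$ maximize $q_ke^{\beta_k}$ among the cells with $\beta_k>1$. Let $\mu$ be the maximum, $\beta=\beta_n$ and $\nu=\min\{\mu,q_0\}$. The first such cell has $q_k\le\mu$, so
\[ \sum_{k:\beta_k>1}q_ke^{\beta_k/2}\le\sqrt\mu\sum_{k:\beta_k>1}\sqrt{q_k}\le4\mu. \]
If $\mu\le q_0$ then $\ln(1+4\mu)\le4\nu$. If $\mu>q_0$ then $\nu\ge1/4$ by balance, and $\ln(1+4\mu)\le3\beta$. In both cases
\begin{equation}\label{eq:L}
L\le16\theta b^{(1)}+12\nu\beta .
\end{equation}
We also record that $q_n\le\nu\le q_ne^\beta$ and $\kappa_n\ge\beta/\theta$. Finally $r_n\le\theta/s$, because $\beta>1$ forces $t_n>1/\theta$.

Choose $a\ge0$ with $q(a)=\nu$, and put $p=p_{n+1}$. Let $Q$ have density $e^{\tau(x-a)}f\,\I\{x>a\}/N$, where $N$ is the normalizing constant. At $\tau=0$ we have $Q(x>p)\le1/2$. As $\tau\uparrow\sup r$, the constant $N$ stays finite and $Q(x>p)\to1$. So we can choose $\tau>0$ with $Q(x>p)=2/3$. We claim that
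\begin{equation}\label{eq:tau}
r_n/4\le\tau\le27r_n .
\end{equation}
Let $E_+$ and $E_-$ be the integrals of $e^{\tau(x-p)}f$ over $(p,\infty)$ and $(a,p]$, so that $E_+=2E_-$.
\begin{itemize}
\item If $\tau<r_n$, then $E_+\le q_{n+1}/(1-\tau/r_n)$, while cell $n$ alone gives $E_-\ge q_{n+1}(1-\tau/r_n)$. Hence $(1-\tau/r_n)^2\le1/2$, which gives the lower bound.
\item If $\tau\ge2r_{n+1}$, then $q(z)\le q_{n+1}e^{r_{n+1}(p-z)}$ gives $E_-\le\int_{-\infty}^p\tau e^{\tau(z-p)}q(z)\,dz\le2q_{n+1}$. Also $E_+\ge\frac12q_{n+1}e^{\tau\Delta_{n+1}}$. Hence $\tau\Delta_{n+1}\le\ln8$, and \eqref{eq:cells} gives $\tau\le9r_{n+1}\le27r_n$.
\end{itemize}

Let $\alpha=\nu/N\le1$, and define
\[ \psi(x)=\ln\big(1-\alpha+\alpha e^{\tau(x-a)^+}\big). \]
This function is convex and nondecreasing, with slope at most $\tau$. It satisfies
\begin{equation}\label{eq:Q}
\psi'e^\psi f\,dx=\nu\tau\,dQ,\qquad (e^\psi-1)f\,dx\le\nu\,dQ .
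\end{equation}
So (a) holds. Moreover $(e^{\psi(p)}-1)q_{n+1}\le\nu$, which gives $\psi(p)\le\beta+2$.

To bound $\psi$ beyond $p$, let $z$ satisfy $Q(x\le z)=1/6$. Then $\frac16\le\nu e^{\tau(z-a)}/N$ and $\frac23\ge q_{n+1}e^{\tau(p-a)}/N$, so $\tau(p-z)\le\beta+\ln8$. The survival function of $Q$ is log-concave and falls from $5/6$ to $2/3$ between $z$ and $p$. Its hazard rate beyond $p$ is thus at least $\ln(5/4)/(p-z)$, and $\E_Q(x-p)^+\le3(p-z)$. Therefore
\[ \E_Q\psi\le\beta+2+3(\beta+\ln8)\le13\beta. \]
By \eqref{eq:Q}, $\KL(\psi)\le\E[\psi e^\psi]\le\nu+\nu\E_Q\psi\le14\nu\beta$. By Markov's inequality, $Q(x>p,\ \psi\le39\theta)\ge1/3$. So \eqref{eq:tau} and \eqref{eq:Q} bound the left side of (b) below by $\nu\tau g(p_n)/3\ge\nu\beta/(12\theta)$. Thus (b) and (c) hold with $b^{(2)}=\nu\beta/(24\theta)$.

By \eqref{eq:L}, the construction with the larger value of $b$ satisfies (d).
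\end{proof}

\subsection{Choosing the fee}
\begin{lemma}\label{lem:fee}
Let $B=13C_0$. If $\TAR<se^{-B\theta}$, then $\sum_iL_i\le4C_0\theta$.
\end{lemma}
\begin{proof}
Suppose that $\sum_iL_i>4C_0\theta$. By (d), $\sum_ib_i>4$, so we can keep a subset of the goods with $4\le\sum_ib_i\le5$. For this subset put $\Psi=\sum_i\psi_i$, $Z_i=\E e^{\psi_i}\in[1,2]$ and $Z=\prod_iZ_i$.

For $F\ge0$, the function $\frac s{C_0\theta}(\Psi-F)^+$ is a tariff by (a). For $F<0$ it is a tariff plus a positive constant. In either case its value of $G-R$ is at most $\TAR$. Integrate this inequality against $e^F\,dF$ over $F\le F_1:=\ln Z+11C_0\theta+2$. Since $\int_\R(\Psi-F)^+e^F\,dF=e^\Psi$, we obtain
\begin{equation}\label{eq:fee}
\frac{C_0\theta}s\,e^{F_1}\,\TAR\ \ge\ \sum_i\E\big[g_i\psi_i'\min\{e^\Psi,e^{F_1}\}\big]-Z .
\end{equation}

Fix $i$. Let $Y=\sum_{j\ne i}(\psi_j-\ln Z_j)$, and let $Q$ be the law of the other coordinates tilted by $e^Y$. By (c), $\E_QY\le5C_0\theta$. Also $\E_QY^-=\E[e^YY^-]\le1$. So the event $\{Y\le10C_0\theta+2\}$ has $Q$-probability at least $1/2$. On this event $\Psi-\psi_i\le F_1-C_0\theta$, and hence
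\[ \min\{e^\Psi,e^{F_1}\}\ge\min\{e^{\psi_i},e^{C_0\theta}\}\,e^Y Z/Z_i . \]
Since $g_i\psi_i'\ge0$, independence and (b) show that the $i$th term in \eqref{eq:fee} is at least $b_iZ/2$. The right side of \eqref{eq:fee} is therefore at least $Z$. This gives $\TAR\ge se^{-11C_0\theta-2}/(C_0\theta)\ge se^{-B\theta}$.
\end{proof}

\subsection{Constructing the dual certificate}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u$, take $\gamma$ from Lemma~\ref{lem:reduce}, and let $V>\TAR$. For $m\ge1$ put $\ell_m=Ve^{Bm}$, and use the parameters $\theta=m$ and $s=\ell_m$. Lemma~\ref{lem:fee} gives $\sum_iL_i\le4C_0m$.

Call a cell \emph{narrow} if $1/(sr_n)<\min\{1,\theta\kappa_n\}$, and \emph{wide} otherwise. Let $\xi_i^m$ be the sum of $\xi_{in}$ over the wide cells in $\mathcal N_i$. Let $T_m$ be the sum of the corresponding $h_{in}$ over all goods. Integration by parts in each cell and dominated convergence show that $(\xi^m,T_m)$ is a dual pair. The remainder $W_m$ is the sum of $\xi_{in}$ over the narrow cells in the sets $\mathcal N_i$.

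On a wide cell, put $y=\theta\kappa_n$, so that $\beta_n=\min\{y,y^2\}$. By \eqref{eq:bounds}, $X=\theta h_n/300$ satisfies $|X|\le y/2$, so $e^X-1-X\le e^{\beta_n/2}-1$. On a narrow cell, $\theta\xi_n/(300s)\le\beta_n/2$. The cells of a good are disjoint, each $h_n$ has mean zero, and the goods are independent. Hence
\[ \E e^{mU/300}\le e^{\sum_iL_i}\le e^{4C_0m}\qquad\text{for }U=T_m\text{ and for }U=W_m/\ell_m . \]
Take $\rho=300(4C_0+2B+1)$. For both choices of $U$,
\[ \ell_{m+1}\E(U-\rho)^+\le Ve^{2Bm}\cdot300\,e^{(4C_0-\rho/300)m}=300\,Ve^{-m}. \]
For $m=0$ reuse the pair for $m=1$. Jensen's inequality gives $\E W_0\le1200C_0\ell_1$.

Lemma~\ref{lem:dual} now gives $\E[\gamma\cdot\nabla u]\le2\rho R(u)+O(V)$, with a universal constant. Let $V\downarrow\TAR$ and apply Lemma~\ref{lem:reduce}.
\end{proof}

\subsection{Revenue and losses to informed traders}
Let $\Rev(u)=\E[x\cdot\nabla u-u]$ be the profit made from a noise trader. The rent $R(u)$ is the loss to a perfectly informed trader, a one-period form of loss-versus-rebalancing~\cite{MMRZ}. With a common $\lambda$, profit equals $\lambda\Rev-(1-\lambda)R$.

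\begin{corollary}\label{cor:frontier}
Under the assumptions of Theorem~\ref{thm:main}, for every $u\in\mathcal U$ there are tariffs $v$ and $v'$, each with rent at most $R(u)$, such that $G(v)\ge G(u)/(3C)$ and $\Rev(v')\ge\Rev(u)/(6eC)$.
\end{corollary}
\begin{proof}
We may assume $C\ge1$ and $G(u)>0$, which implies $R(u)>0$. Let $t=2CR(u)/G(u)$. The theorem applied to $tg$ gives $\TAR(tg)\ge R(u)$, so some tariff has $tG(v)-R(v)\ge\frac23R(u)$. Scale it down until $tG(v)=\frac23R(u)$. Then $G(v)=G(u)/(3C)$ and $R(v)\le tG(v)\le R(u)$.

For revenue, take $g(x)=x$. If $G(u)\ge6CR(u)$, then $v'=v$ has revenue at least $G(u)/(6C)$. Otherwise $\Rev(u)\le\min\{6CR(u),\E\|x\|_1\}$. In that case put the ask of each good at $\E[x_i\mid x_i>0]$, and the bid likewise. By~\cite{Grunbaum} this earns revenue at least $\E\|x\|_1/e$, and its rent is at most $\E\|x\|_1$. Scale it by $\min\{1,R(u)/\E\|x\|_1\}$.
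\end{proof}

\section{Further settings}

\subsection{Correlated goods and general limits on trades}\label{sec:gauss}
Let $x\sim N(0,\Sigma)$ with $\Sigma$ nonsingular, and let $g(x)=\lambda x$. Replace the constraint $\|\nabla u\|_\infty\le1$ by $\nabla u\in K$, where $K$ is any compact convex set containing $0$. A \emph{flat-fee mechanism} charges $F\ge0$ for any trade $a\in K$ with $a^\top\Sigma a\le r^2$, executed at the initial belief. It has only two parameters. Let $\FLAT(g)$ be the supremum of its profit over $F$ and $r$.

\begin{theorem}\label{thm:gauss}
There is a universal constant $C$ such that $\FLAT(g)\ge\OPT(g/C)$ for all $d$, $\Sigma$, $K$ and $\lambda$.
\end{theorem}
The proof is in Appendix~\ref{app:gauss}.

\subsection{Arbitrary independent values}
\begin{theorem}\label{thm:general}
For arbitrary independent densities, any $g$, and any $k\ge1$,
\[ \TAR(g)\ge k\,\OPT\big(g/(8k)\big)-e^{6-k}\,\E\|x\|_1 . \]
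\end{theorem}
For values in $[-1,1]$, a factor $O(\log(d/\epsilon))$ therefore suffices for additive error $\epsilon$. The proof is in Appendix~\ref{app:general}.

\subsection{Limits of tariffs}
\begin{theorem}\label{thm:limits}
Let $C\geq1$ be arbitrary.
\begin{enumerate}
\item[(a)] There are independent exponential goods with linear updating for which $\OPT(g)>C\,\TAR(g)$.
\item[(b)] There are i.i.d.\ goods with a common linear update for which $\OPT(g/C)>C\,\TAR(g)$.
\end{enumerate}
\end{theorem}
By (a), Theorem~\ref{thm:main} cannot be replaced by a ratio of profits in the same market. By (b), it fails for arbitrary densities. The examples are in Appendix~\ref{app:limits}.

\section{Future Generalizations and Extensions}

\paragraph{Constants} The true constant in Theorem~\ref{thm:main} is unknown. Comparing trained tariffs with the unrestricted menus learned in~\cite{CFP} would give evidence about it.

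\paragraph{Several fees} The example for Theorem~\ref{thm:limits}(a) uses goods at very different scales, and a separate fee for each scale would defeat it. We do not know whether several fees give a constant fraction of $\OPT(g)$ for all log-concave values.

\paragraph{Learning across goods} Theorem~\ref{thm:gauss} assumes that adverse selection is equally strong in every direction. General Gaussian updating replaces $\lambda$ by a matrix, and our proof does not cover this case.

\section{Conclusion}
Under adverse selection, linking the markets for different goods can multiply profit by a factor that grows with their number. For log-concave values, a single entry fee provides this link, up to a constant factor in the gains from trade. All other pricing can be done one good at a time.

\appendix

\section{Correlated Gaussian values}\label{app:gauss}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
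After a linear change of variables, $\Sigma=I$. Let $h_r(x)=\max\{a\cdot x:a\in K,\ |a|\le r\}$ and $w(r)=\E h_r$. A flat-fee mechanism is $(h_r-F)^+$. Let $\bar\Phi$ be the standard normal tail. Since $h_r$ is $r$-Lipschitz, the Gaussian Poincar\'e, concentration and isoperimetric inequalities~\cite{BLM} give, for $t\geq0$,
\begin{gather*}
\operatorname{Var}h_r\le r^2,\qquad \Pr[h_r>w(r)+rt]\le e^{-t^2/2},\\
\Pr[h_r>F]=\bar\Phi(\zeta)\ \Longrightarrow\ \Pr[h_r>F+rt]\le\bar\Phi(\zeta+t).
\end{gather*}
We also use the following fact, obtained by integrating tails. If $\Pr[X>t]\le e^{-t^2/2}$ for $t\geq 0$, and an event $E$ has probability at most $p\le1$, then
\begin{equation}\label{eq:subg}
\E[X^+\I_E]=O\big(p\sqrt{\ln(e/p)}\big).
\end{equation}

Fix $u$. Let $\ell_j=\inf\{\ell\ge0:\Pr[u>\ell]\le2^{-j}\}$ for $j\ge0$, and define the layers $u^{[j]}$ as in Lemma~\ref{lem:dual}. Both $G$ and $R$ add over the layers. Fix $j$ with $s=\ell_{j+1}-\ell_j>0$, and put $z=\sqrt{j+1}$. Then $R(u^{[j]})\ge2^{-j-1}s$.

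We smooth the layer with the Ornstein--Uhlenbeck operator, as in~\cite{BL}. Let $y$ be an independent copy of $x$ and $\tilde x=(x+y)/\sqrt2$. Define
\[ b(x)=\E_y\nabla u^{[j]}(\tilde x)=\sqrt2\,\E_y[y\,u^{[j]}(\tilde x)],\qquad \chi(x)=\max\big\{2^{-j},\ \Pr\nolimits_y[u(\tilde x)>\ell_j]\big\}. \]
Since $\E[x\mid\tilde x]=\tilde x/\sqrt2$, we have $G(u^{[j]})=\sqrt2\lambda\E[x\cdot b(x)]$. The first formula for $b$ shows that $b/\chi\in K$. The second, with \eqref{eq:subg}, shows that $|b|/\chi\le C_1sz$ for a universal $C_1$. So $x\cdot b\le\chi h_r$, where $r=\min\{C_1sz,\max_{a\in K}|a|\}$. Applying \eqref{eq:subg} to $(h_r-w(r))/r$ and the event $\{u(\tilde x)>\ell_j\}$ gives
\[ G(u^{[j]})=O(2^{-j}N),\qquad\text{where }N=\lambda(w(r)+rz). \]
Here and below, $O(\cdot)$ denotes an upper bound. If $N\le20r/z$, then $G(u^{[j]})=O(R(u^{[j]}))$.

Otherwise let $\zeta=z/2$. The function $h_r$ is positively homogeneous, so its law has no atom at a positive value. It also dominates a linear function of norm $r$. Hence there is $F\ge r\zeta$ with $\Pr[h_r>F]=\bar\Phi(\zeta)$. This $F$ is at least a median of $h_r$, so $F\ge w(r)-r$, and $N\le5\lambda F$. The mechanism $(h_r-F)^+$ has gains
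\[ \lambda\E[h_r\I\{h_r>F\}]\ge N\bar\Phi(\zeta)/5, \]
and rent at most
\[ r\int_0^\infty\bar\Phi(\zeta+t)\,dt\le r\bar\Phi(\zeta)/\zeta\le N\bar\Phi(\zeta)/10 . \]
So $N\le10\,\FLAT/\bar\Phi(\zeta)$. The series $\sum_j2^{-j}/\bar\Phi(\sqrt{j+1}/2)$ converges. Summing over the layers gives $G(u)=O(R(u)+\FLAT)$.
\end{proof}

\section{Arbitrary independent values}\label{app:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $u$. Let $z_i=\inf\{z\ge0:\bar u_i'(z)\ge0\}$, and discard goods with $\Pr[x_i>z_i]=0$. Let $y_i$ be a median of $x_i$ given $x_i>z_i$. Put
\[ \phi_i=(\bar u_i-\bar u_i(y_i))\I\{x_i>y_i\},\qquad S=\sum_i\phi_i,\qquad \Gamma=\sum_i\E[g_i\phi_i'] . \]
The function $g_i\bar u_i'$ is nonpositive on $(0,z_i)$ and nondecreasing after $z_i$. So $G^+(u)\le2\Gamma$.

Use these curves with a fee $F$ equal to a median of $S$. Nondecreasing functions of independent variables are nonnegatively correlated (Harris's inequality~\cite{BLM}), and $\nabla S=0$ almost everywhere on $\{S=F\}$. So the gains are $\sum_i\E[g_i\phi_i'\I\{S\ge F\}]\ge\Gamma/2$. The rent is at most $\E|S-F|\le\E|S-\E S|$. Hence
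\[ G^+(u)\le4\TAR+4\E|S-\E S|. \]

Let $\varepsilon$ be the sign of $S-\E S$, and put $\tau_i=\E[\varepsilon\mid x_i]-\E\varepsilon$. Then $\E|S-\E S|=\sum_i\E[\phi_i\tau_i]$. Also $|\tau_i|\le2$, and $\sum_i\E\tau_i^2\le1$ by Bessel's inequality. Define
\[ T_i=\tau_i^+\I\{x_i>y_i\}-\E[\tau_i^+\mid x_i>y_i]\,\I\{z_i<x_i\le y_i\},\qquad T=\sum_iT_i . \]
Then $\E T_i=0$, $|T_i|\le2$ and $\sum_i\E T_i^2\le2$, so $\prod_i\E e^{T_i}\le e^4$. Moreover $\E[uT_i]=\E[(\bar u_i-\bar u_i(y_i))T_i]\ge\E[\phi_i\tau_i]$. Since $0\le u\le\|x\|_1$, independence gives
\[ \E|S-\E S|\le\E[uT]\le kR(u)+\E[\|x\|_1e^{T-k}]\le kR(u)+e^{6-k}\E\|x\|_1 . \]
Adding the reflected bound gives $G(u)\le8\TAR+8kR(u)+8e^{6-k}\E\|x\|_1$, which is the claim.
\end{proof}

\section{Limits of tariffs}\label{app:limits}

\subsection{Proof of Theorem~\ref{thm:limits}(a)}
Consider a pair of independent exponential goods of mean $1$, with a common $\lambda$. Separate pricing earns at most $2\E(\lambda x_1-1)^+=2\lambda e^{-1/\lambda}$. The bundle at price $F=2+1/\lambda$ earns $\lambda\E[((x_1+x_2-F)^+)^2]\ge2e^{-2-1/\lambda}$. Rescale the pair to mean $\sigma$ so that its optimal profit is $1$. Its separate profit is then $o(1)$ as $\lambda\to0$. By integration by parts, the pair contributes $\E[vH]$ to the gains of any mechanism $v$, where $H=\lambda((x_1+x_2)/\sigma-2)$ and $\|H\|_2=o(1)$.

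Let $\mathcal M$ be a market of exponential goods with $\TAR(\mathcal M)<2$. Adding the pair raises $\OPT$ by at least $1$. We show that $\TAR$ stays below $2$ when $\lambda$ is small. Starting from one pair and repeating then proves the claim.

Write a tariff as $v=(S+S'-F)^+$, where $S$ comes from $\mathcal M$ and $S'$ from the pair. Let $\Gamma=\sum_{i\in\mathcal M}g_i$, and choose $\delta>0$ with $\|\Gamma\|_2\sqrt\delta\le1/2$. By convexity, $v(x/2)>0$ implies $v(x)\ge F$. The laws of $x$ and $x/2$ are equivalent. So there is $\delta'>0$, depending only on $\delta$ and the number of goods, such that $\Pr[v>0]\ge\delta$ implies $\Pr[v\ge F]\ge\delta'$. Put $F_0=\E\Gamma/\delta'$.

\paragraph{Large fees} Suppose $F\ge F_0$. Given the values in $\mathcal M$, the function $(v-F_0)^+$ is a mechanism for the pair plus a nonnegative constant. Hence
\[ \E[vH]-\E v\le1+o(1)-\E\min\{v,F_0\}. \]
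If $\Pr[v>0]<\delta$, the gains from $\mathcal M$ are at most $1/2$. Otherwise they are at most $\E\Gamma\le\E\min\{v,F_0\}$. So the profit is at most $3/2+o(1)$.

\paragraph{Small fees} Suppose $F<F_0$. Let $w=(\phi_1-F)^++(\phi_2-F)^+\le(S'-F)^+$, which is a separate mechanism for the pair. As $0\le v-w\le S+F_0$,
\[ \E[vH]=\E[wH]+o(1)\le\E(S'-F)^++o(1). \]
Given the values of the pair, $v-(S'-F)^+=(S-(F-S')^+)^+$ is a tariff for $\mathcal M$. So the profit is at most $\TAR(\mathcal M)+o(1)$. All error terms are uniform over tariffs. \qed

\subsection{Proof of Theorem~\ref{thm:limits}(b)}
Choose an integer $k$ such that $\gamma=1/(k+1)$ and $\tau=1/k!$ satisfy $\gamma\ge9C\tau$. Then choose $n$, $d$, $M$ and $A$ large, in this order.

With probability $1-1/d$, a good has a value uniform on $[-1,0]$. Otherwise it is \emph{active}, and $x_i=A+y_i$. Here $y_i$ is exponential with mean $M$ with probability $\tau/M$, and exponential with mean $1$ otherwise. Let $\lambda=\gamma/A$. As $A\to\infty$, uniformly in $u$,
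\[ G(u)=\gamma\,\E\sum_{i\text{ active}}\partial_iu+o(1). \]
The number $N$ of active goods satisfies $\E N^2\le2$ and $\Pr[N\ge k]\le\tau$.

\paragraph{A profitable mechanism} Offer any $n$ goods at the price $n(A+1)$. The event $\{N<n\}$ contributes $o(1)$ to the rent. Given $N\ge n$, the trader buys $n$ active goods with probability at least $1/e$, and the expected rent is at most $\sqrt N+(N-n)+\tau N$. Since $\Pr[N=j+1]\le\frac12\Pr[N=j]$ for $j\ge1$, we have $\E[N-n\mid N\ge n]\le1$. So the conditional rent is at most $2\tau n$ for large $n$. Hence
\[ \OPT(g/C)\ge\tau n\Pr[N\ge n]-o(1). \]
The main term has a positive limit as $d\to\infty$. It remains to show that every tariff $v=(S-F)^+$ earns at most $3/\sqrt d$.

\paragraph{Small fees} Suppose $F\le\sqrt M$. Let $a_i=\E\phi_i'(A+y)$, where $y$ is exponential with mean $M$, and let $\bar a=\frac1d\sum_ia_i$. Then $\E\phi_i(A+y)\ge Ma_i$, so
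\[ R(v)\ge\sum_i\E(\phi_i-F)^+\ge\tau\bar a-M^{-1/2}. \]
Condition on which goods are active and on their means. Integration by parts gives $\E\partial_iv\le\E v$ for each active good. So the event $\{N\le k\}$ contributes at most $kR(v)$ to $\E\sum_{i\text{ active}}\partial_iv$. The event $\{N>k\}$ contributes at most $\bar a\Pr[N\ge k]\le R(v)+M^{-1/2}$. Since $\gamma(k+1)=1$, the profit is at most $M^{-1/2}+o(1)$.

\paragraph{Large fees} Suppose $F>\sqrt M$, and let $\delta=\Pr[v>0]$. The profit is at most $\sqrt{2\delta}-R(v)+o(1)$, so we may assume $R(v)\le2$. Put $t=\sqrt M/d$. If $v>0$ then some $\phi_i>t$, so $\sum_i\Pr[\phi_i>t]\ge\delta$. An inactive good has $\phi_i\le1$, so $\Pr[S-\phi_i>F-1]\ge\delta-1/d$. The events $\{\phi_i>t\}$ and $\{S-\phi_i>F-1\}$ are independent, and together they imply $v>t-1$. Summing over $i$ and using Markov's inequality,
\[ \delta(\delta-1/d)\le d\Pr[v>t-1]\le2d/(t-1). \]
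For large $M$ this forces $\delta\le2/d$, so the profit is at most $2/\sqrt d+o(1)$. \qed

\end{document}
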